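\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\dd{\mathrm{d}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator\acc{acc}
\DeclareMathOperator\grad{grad}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Dv{Div}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}

\title[Density of extendible flows]{The incompressible flows that extend to Euler flows are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth incompressible flow $u\colon[0,T]\to\Gamma(TM)$ on a compact Riemannian manifold is called extendible if it is the horizontal part of a solution of the Euler equations
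\[
\partial_t\tilde u+\nabla_{\tilde u}\tilde u=-\grad\tilde p,\qquad \dv\tilde u=0
\]
on a warped product of $M$ with a torus. Tao proved that extendible flows are dense in some open set of flows when $M$ is a torus, and that they are of the first category when $\dim M\ge3$. We prove that on every compact manifold of dimension at least two they are dense, in the smooth topology, in the space of all incompressible flows, and are of the first category. The corresponding density statement for one-parameter families of flows is false.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a compact, connected, oriented Riemannian manifold of dimension $d$ without boundary, $\mu$ is its volume form, and $0<T<\infty$. We study smooth solutions of the Euler equations
\begin{equation}\label{euler}
\partial_tu+\nabla_uu=-\grad p,\qquad \dv u=0 .
\end{equation}
A \emph{flow} is a smooth map $u\colon[0,T]\to\Gamma(TM)$. Let $\cF$ be the space of incompressible flows, with the $C^\infty$ topology of $[0,T]\times M$. We write $D_t=\partial_t+u$ for the material derivative of functions, $\dd$ for the exterior derivative in the space variables, and
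\[
\acc(u)=(\partial_tu+\nabla_uu)^\flat
\]
for the acceleration one-form.

Following Tao \cite{tao2}, we enlarge $M$ to $M\times(\R/\Z)^m$, with a metric
\begin{equation}\label{warp}
\tilde g=g+\sum_{s=1}^m\tilde g_{ss}(x)(d\theta^s)^2,\qquad \prod_{s=1}^m\tilde g_{ss}=1 .
\end{equation}
A flow $u\in\cF$ is \emph{extendible} if, for some such metric and some smooth swirl coefficients $\tilde u^s$, the field
\[
\tilde u=u(t,x)+\sum_{s=1}^m\tilde u^s(t,x)\frac{\partial}{\partial\theta^s}
\]
solves the Euler equations of $\tilde g$. Let $\cE\subset\cF$ be the set of extendible flows.

Tao \cite[Theorem 1.3]{tao2} proved two things about $\cE$. It is of the first category if $d\ge3$. If $M=(\R/\Z)^d$, it is dense in the open set of flows whose components all lie between $\frac1{8T}$ and $\frac1{4T}$. He raised three questions: whether the first statement holds for $d=2$, whether the second needs $M$ to be a torus, and whether, on the torus at least, $\cE$ is dense in all of $\cF$.

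Other forms of universality are known for \eqref{euler}. Conservative quadratic ODE embed in the Euler equations of suitable manifolds \cite{tao1}, and so, after an arbitrarily small perturbation, does any vector field on a closed manifold \cite{tdl}. Cardona, Miranda, Peralta-Salas and Presas \cite{cmpp} realise any non-autonomous flow inside a steady Euler flow of higher dimension. Their notion of extension is different from the one above: time becomes a space coordinate, and the metric is not a warped product. Tao's motivation was finite time blowup, which has recently been obtained by other methods \cite{openai,abc}. We know of no earlier progress on the three questions. The following theorem answers them.

\begin{theorem}[Main theorem]\label{main}
Let $(M,g)$ have dimension $d\ge2$, and let $0<T<\infty$.
\begin{itemize}
\item[(i)] (Generic inextendibility) $\cE$ is of the first category in $\cF$.
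\item[(ii)] (Non-rigidity) $\cE$ is dense in $\cF$. More precisely, fix positive functions $\phi_1,\phi_2,\ldots\in C^\infty(M)$ which, together with the constants, span a dense subspace of $C^\infty(M)$. Then the flows that extend to Euler flows for one of the metrics
\begin{equation}\label{tower}
g+\sum_{s=1}^m\bigl(\phi_s^{-1}(d\theta^{2s-1})^2+\phi_s(d\theta^{2s})^2\bigr),\qquad m=1,2,\ldots,
\end{equation}
are dense in $\cF$.
\item[(iii)] (Rigidity of paths) There is a continuous path in $\cF$ that is not a uniform limit, even in the norm of $C^2([0,T]\times M)$, of continuous paths in $\cE$.
\end{itemize}
\end{theorem}

The metrics \eqref{tower} do not depend on the flow being approximated, and they can be taken as close as we please to product metrics.

\begin{remark}[Sharpness]
The number of added dimensions in (ii) cannot be bounded, by the proof of (i). Nor can one always keep the initial velocity: by \eqref{bous} below, an extendible flow with $u(0)=0$ has $\partial_t^2u(0)=0$.

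Both (i) and (ii) fail for $d=1$. On a circle $u=u(t)$. Put $X(t)=\int_0^tu$. Then \eqref{bous} says that $\ddot X=-W'(X)$, where $W$ is a sum of correlations of smooth functions on the circle. Taking square roots of Fourier coefficients shows that every smooth $W$ occurs. So all flows with $u>0$ that make less than one turn are extendible, and no flow that completes a turn with a changed speed is.
\end{remark}

Part (ii) is the main assertion. As in \cite{tao2}, the swirl acts on the base as a force $-\dd_xV(a,x)$, where the potential $V$ depends on the position $x$ and on the label $a$ of the particle at $x$. We want to choose $V$ and the pressure so as to produce a given acceleration. In Tao's open set each particle moves monotonically in every coordinate, so $V$ can be prescribed freely along trajectories. For a general flow, particles stop, and they revisit earlier positions, where $V$ has already been chosen. Neither phenomenon can be removed by a small perturbation. Each imposes compatibility conditions, which the pressure must absorb.

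We show that for a generic analytic flow it can do so. The proof runs through the generic singularities of the map $(t,x)\mapsto(a,x)$ and checks an algebraic condition at each. There is no room to spare: the self-intersections form a surface, and an actual obstruction occurs in codimension three. That obstruction gives part (iii).

The reduction in Section \ref{s:bous}, the count of Taylor coefficients in Section \ref{s:meagre}, and the passage from general potentials to finite sums by a stability estimate are adapted from \cite{tao2}. Inverting generic underdetermined linear operators by differential operators is an idea of Gromov \cite[\S2.3.8]{gromov}. Solving stratum by stratum, with a finite loss of derivatives controlled by the \L ojasiewicz inequality, is a classical technique; see \cite{bcm} for a recent instance.

\section{The Boussinesq form of the problem}\label{s:bous}

We use the following characterisation.

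\begin{proposition}[{\cite[Proposition 2.3]{tao2}}]\label{p:bous}
A flow $u\in\cF$ is extendible if and only if there are $m\ge0$, functions $h_1,\dots,h_m\in C^\infty(M)$, and functions $\rho_1,\dots,\rho_m,p\in C^\infty([0,T]\times M)$ such that
\begin{equation}\label{bous}
\acc(u)+\sum_{s=1}^m\rho_s\,\dd h_s+\dd p=0,\qquad D_t\rho_s=0 .
\end{equation}
\end{proposition}

We also need the explicit extension when $h_s=\phi_s$. For the metric \eqref{warp} and a pressure independent of $\theta$, the Euler equations read
\[
\acc(u)-\tfrac12\sum_s(\tilde u^s)^2\,\dd\tilde g_{ss}+\dd p=0,\qquad D_t(\tilde g_{ss}\tilde u^s)=0 .
\]
In \eqref{bous} we can add constants to the $\rho_s$, at the cost of changing $p$, and so assume $\rho_s>0$. Then
\[
\tilde u^{2s-1}=\phi_s\sqrt{2\rho_s},\qquad \tilde u^{2s}=0
\]
extends $u$ to an Euler flow for the metric \eqref{tower}.

\section{Generic inextendibility}\label{s:meagre}

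In this section we prove Theorem \ref{main}(i). The point that brings in $d=2$ is that the pressure need not be counted as a free function of space and time.

Let $\cE_m$ be the set of flows satisfying \eqref{bous} with a given $m$. We show that $\cE_m$ is nowhere dense. Take local coordinates in which $\mu$ is standard, and let $\pi_n(u)$ be the Taylor polynomial of $u$ of degree $n$ at $(t,x)=(0,0)$. The linear map $\pi_n\colon\cF\to\pi_n(\cF)$ is continuous and open. Using the fields $(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, with $\psi$ supported in the chart, we see that the first component of $\pi_n(u)$ is arbitrary. Hence
\[
\dim\pi_n(\cF)\ge\binom{n+d+1}{d+1}.
\]

Let $u\in\cE_m$. The divergence of \eqref{bous} is
\begin{equation}\label{poisson}
-\Delta p=\tr(\nabla u)^2+\Ric(u,u)+\sum_s\dv(\rho_s\grad h_s).
\end{equation}
Call \emph{data} the Taylor coefficients of order at most $n+1$ of the functions
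\[
u|_{t=0},\qquad\rho_s|_{t=0},\qquad h_s,\qquad p|_{x^1=0},\qquad\partial_1p|_{x^1=0}.
\]
All of these are functions of $d$ variables, so there are $O_m(n^d)$ data. We claim that, for $l\le n$, the coefficients of $u,\rho_s$ up to order $l$ and of $p$ up to order $l+1$ are fixed polynomials in the data.

This is clear for $l=0$, except for $\partial_tp(0,0)$ and the spatial gradient of $p$, and these too are among the data. Assume the claim for $l-1$. Equations \eqref{bous} give the coefficients of $u,\rho_s$ of order $l$, by induction on the number of time derivatives. Then \eqref{poisson}, differentiated $l-1$ times, gives the coefficients of $p$ of order $l+1$, by induction on the number of $x^1$ derivatives. This proves the claim.

So $\pi_n(\cE_m)$ lies in a semialgebraic set of dimension $O_m(n^d)$. For large $n$ it is nowhere dense in $\pi_n(\cF)$, and therefore $\cE_m$ is nowhere dense in $\cF$.

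\section{Non-rigidity}\label{s:nonrigid}

We now reduce Theorem \ref{main}(ii) to a linear problem. It is convenient to use flows defined for all $t\in\R$, and to label particles by their positions at time $-1$. Thus the trajectory map and the labels map are given by
\[
\partial_tX(t,a)=u(t,X(t,a)),\qquad X(-1,a)=a,\qquad A(t)=X(t)^{-1}.
\]
Put $N=[0,T]\times M$ and $Y=M\times M$, and define
\[
\Phi(t,x)=(A(t,x),x),\qquad L(V,p)=(\dd_xV)\circ\Phi+\dd p .
\]
Here $V=V(a,x)$ is a function on $Y$, $p$ is a function on $\R\times M$, and $L(V,p)$ is a time-dependent one-form on $M$. The notation $\Phi^{-1}$ always means the preimage in $N$.

\begin{theorem}[Linear solvability]\label{linear}
Let $d\ge2$. A dense set of flows in $\cF$ extend to smooth incompressible flows on $\R\times M$ with the following property. For every smooth time-dependent one-form $F$ and every $k\ge1$, there are $V,p$ of class $C^k$ with $L(V,p)=F$ on $N$.
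\end{theorem}

The proof occupies Sections \ref{s:generic}--\ref{s:solve}. Take $F=-\acc(u)$. Theorem \ref{main}(ii) then follows from the next proposition, a version of \cite[Theorem 4.2]{tao2} for general manifolds and potentials of finite regularity.

\begin{proposition}[Stability]
Suppose that for every $k$ there are $V,p\in C^k$ with $\acc(u)+L(V,p)=0$ on $N$. Then $u$ is a limit in $\cF$ of flows satisfying \eqref{bous} with $h_s=\phi_s$.
\end{proposition}

\begin{proof}
Fix an integer $r>\frac d2+1$ and take $k=r+2$. Embed $M$ in $\R^\nu$, regard $A$ as $\R^\nu$-valued, and extend $V$ to a compactly supported $C^k$ function on $\R^\nu\times M$. Approximate it in $C^k$ by finite sums
\[
V_n(a,x)=f_{n,0}(a)+\sum_sf_{n,s}(a)\phi_s(x),\qquad f_{n,s}\in C_c^\infty(\R^\nu).
\]
Let $\mathbb P$ be the Leray projection. We solve
\[
\partial_tu_n+\mathbb P\bigl(\nabla_{u_n}u_n+(\grad_xV_n)(A_n,x)\bigr)=0,\qquad \partial_tA_n+u_n(A_n)=0
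\]
for $U_n=(u_n,A_n)$, with the same initial value as $U=(u,A)$. For divergence-free $v$ we have
\[
(1-\mathbb P)\nabla_vv=\grad\Delta^{-1}\bigl(\tr(\nabla v)^2+\Ric(v,v)\bigr).
\]
So the system has the form $(\partial_t+\nabla_{u_n})U_n=\mathcal N_n(U_n)$. Since $\grad_xV_n$ converges in $C^{r+1}$, the maps $\mathcal N_n$ are uniformly Lipschitz on bounded subsets of $H^r$. They converge uniformly on such sets to the map $\mathcal N$ associated with $V$. Each $\mathcal N_n$ also satisfies the usual Moser estimates in all higher Sobolev spaces. The standard energy method (as in \cite[Chapter 17]{taylor}) therefore gives a smooth solution, which persists while its $H^r$ norm stays bounded.

The difference $W=U_n-U$ satisfies
\[
(\partial_t+\nabla_{u_n})W=-\nabla_{u_n-u}U+\mathcal N_n(U_n)-\mathcal N(U).
\]
As $U$ is smooth and $\dv u_n=0$, the commutator estimate gives
\[
\frac{d}{dt}\|W\|_{H^r}^2\le C\|W\|_{H^r}^2+o(1)\qquad\text{while }\|W\|_{H^r}\le1,
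\]
with $C$ independent of $n$. By Gronwall's inequality, $U_n$ exists on $[0,T]$ for large $n$, and $U_n\to U$ in $C([0,T];H^r)$. The equations then give $\partial_t^jU_n\to\partial_t^jU$ in $C([0,T];H^{r-j})$ whenever $r-j>\frac d2+1$. Each $u_n$ satisfies \eqref{bous} with $h_s=\phi_s$ and $\rho_s=f_{n,s}(A_n)$. Since $r$ is arbitrary, the proposition follows.
\end{proof}

\section{Generic flows}\label{s:generic}

Theorem \ref{linear} involves $g$ only through $\mu$. By theorems of Whitney \cite{whitney} and Moser \cite{moser}, we may assume that $M$ is a real analytic submanifold of $\R^\nu$ and that $\mu$ is analytic. Fix a finite atlas of analytic charts in which $\mu$ is standard.

\subsection*{Returns}
A \emph{return of type $(m,m')$} is a tuple $(t_1,\dots,t_m,a)$, with distinct $t_j>-1$, such that the points $X(t_j,a)$ coincide and exactly $m'$ of the velocities $u_j=\partial_tX(t_j,a)$ vanish. Its expected dimension is
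\[
\delta=m+d-(m-1)d-m'd .
\]
The types with $\delta\ge0$ are the following.
\[
\begin{array}{c|cccccc}
\text{type}&(1,0)&(2,0)&(3,0)&(4,0)&(1,1)&(2,1)\\ \hline
\delta&d+1&2&3-d&0&1&0\\
d&\text{any}&\text{any}&2,3&2&\text{any}&2
\end{array}
\]
In charts, put $J_j=\partial_aX(t_j,a)\in SL_d(\R)$. The derivatives of $X$ at $(t_j,a)$ of orders $1,\dots,r$ are constrained only by the identity $\det\partial_aX=1$. They form an iterated affine bundle over the space of pairs $(J_j,u_j)$. The tangent vectors to this jet manifold are given by variations $w\circ X$ with $\dv w=0$. For each type, and each choice of the vanishing velocities, the $m$-tuples of $r$-jets form a connected analytic manifold.

We say that a set \emph{has codimension $c$} if it lies in a countable union of submanifolds of codimension at least $c$. For instance, a proper analytic subset of a connected manifold has codimension one.

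\begin{lemma}\label{l:generic}
Let countably many sets of jets of returns be given, each of some type and some codimension. There is a dense set of flows in $\cF$, analytic on $\R\times M$, such that:
\begin{itemize}
\item[(a)] the vectors $\partial_t^lu$, $0\le l\le2d$, span $T_xM$ at every $(t,x)$;
\item[(b)] the returns of each type form a manifold of dimension $\delta$, which is empty if $\delta<0$;
\item[(c)] the returns whose jets lie in a given set of codimension $c$ have codimension $c$ in this manifold.
\end{itemize}
\end{lemma}

\begin{proof}
Analytic flows are dense. Indeed, $\iota_u\mu$ is the sum of an exact form and a harmonic form for the analytic metric induced from $\R^\nu$. We approximate the primitive by polynomial forms, and the coefficients of the harmonic part by polynomials in $t$.

Fix an analytic flow $u_0$. Let $\mathcal H$ be the Fr\'echet space of real time-dependent $(d-2)$-forms on $\R^\nu$ whose coefficients are entire functions on $\C^{1+\nu}$. For $\vartheta\in\mathcal H$ define $u$ by $\iota_u\mu=\iota_{u_0}\mu+\dd(\vartheta|_M)$.

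Let $\omega$ be a smooth time-dependent $(d-2)$-form on $M$ that vanishes near $t=-1$, and define $w$ by $\iota_w\mu=\dd\omega$. Varying $\vartheta|_M$ by $(\partial_t+\mathcal L_u)\omega$ varies $u$ by $\partial_tw+[u,w]$, and hence varies $X$ by $w\circ X$. The field $w$ can have arbitrary divergence-free jets at the distinct points $(t_j,X(t_j,a))$. Polynomial forms are dense among smooth forms. So, at every $\vartheta$ and every $(t_1,\dots,t_m,a)$, the map from $\vartheta$ to the $m$ jets of $X$, including their values, is a submersion on a suitable finite-dimensional family of polynomial perturbations. The same holds for the map $\vartheta\mapsto(\partial_t^lu(t,x))_{l\le2d}$.

By Sard's theorem, transversality to a compact piece of a submanifold, over a compact set of source points, is a dense condition in $\mathcal H$. It is also open. Baire's theorem now gives (b) and (c) for a dense set of $\vartheta$. It gives (a) as well, because $2d+1$ vectors fail to span $\R^d$ in codimension $d+2$.
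\end{proof}

We fix a flow as in Lemma \ref{l:generic}. The sets of jets are the exceptional sets that appear in the rest of the proof, taken in all charts. There are countably many, and none depends on the flow. Here is the first.

\begin{lemma}\label{l:nocurve}
For distinct $t_1,t_2\in[0,T]$, the maps $X(t_1)$ and $X(t_2)$ do not agree along any immersed arc.
\end{lemma}

\begin{proof}
At a return of type $(2,0)$, consider the $3$-jet of $X(t_1)^{-1}X(t_2)$ at $a$. It lies in the group of $3$-jets of volume-preserving maps fixing $a$. As $d\ge2$, this group acts transitively on the $3d$-dimensional space of $3$-jets of immersed parametrised curves through $a$. So the stabilisers have codimension $3d$. They are unchanged by reparametrisation, so they form a family with $3d-3$ parameters. Their union has codimension $3>\delta$, and is avoided. Returns of type $(2,m')$ with $m'>0$ are isolated, so they cannot fill an arc.
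\end{proof}

\subsection*{Strata}
By \emph{subanalytic} we mean globally subanalytic. We use the following standard facts \cite{ddm}.
\begin{itemize}
\item Subanalytic sets and maps are stable under first-order definitions, and in particular under differentiation. They include the restrictions of analytic maps to compact subanalytic sets. The frontier of a non-empty subanalytic set has smaller dimension than the set.
\item A subanalytic set can be partitioned into finitely many analytic cells on which finitely many given subanalytic maps are analytic. After a permutation of the coordinates, a cell is the graph of a subanalytic analytic map over an open cell. An open cell is diffeomorphic to an open cube by a subanalytic analytic map.
\item (\L ojasiewicz) Let $f>0$ be continuous and subanalytic on a bounded open set $U$, and put $\varrho=\dist(\cdot,\partial U)$. Then $C^{-1}\varrho^{q}\le f\le C\varrho^{-q}$ for some $C,q$. If $f\to0$ at $\partial U$, then also $f\le C\varrho^{1/q}$ for some $C,q$.
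\end{itemize}

By Lemma \ref{l:generic}(b), $\Phi^{-1}$ of a point has at most four elements. A \emph{stratum} is a subanalytic analytic submanifold $Z\subset\Phi(N)$ with the following properties.
\begin{itemize}
\item $\Phi^{-1}(Z)$ is the disjoint union of the images of subanalytic analytic sections $\psi_1,\dots,\psi_m\colon Z\to N$.
\item The type of the corresponding return is constant on $Z$.
\item Each of $Z,\psi_1(Z),\dots,\psi_m(Z)$ is relatively compact in a chart, and is a graph there over an open subset of a coordinate subspace.
\end{itemize}
Any subanalytic subset of $\Phi(N)$ is, apart from a subset of smaller dimension, a finite disjoint union of strata that are open in it. Lemma \ref{l:generic} shows that $\dim Z\le\delta$, and that
\begin{equation}\label{avoid}
\text{almost every point of $Z$ avoids the exceptional sets of codimension }>\delta-\dim Z.
\end{equation}

Near $Z$, and near each $\psi_j(Z)$, there are subanalytic analytic coordinates $(z,y)$ in which the submanifold is $\{y=0\}$. We identify the $z$ variables by means of the $\psi_j$. The \emph{normal coefficients} of a function or form are its Taylor coefficients in $y$; they are functions of $z$. A function or form is \emph{$k$-flat} on a set if its derivatives of order at most $k$, in all variables, vanish there.

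We call $Z$ \emph{$k$-solvable} if one can make $F-L(V,p)$ $k$-flat on $\Phi^{-1}(Z)$, for every $F$, in the following way. The normal coefficients of $V$ and $p$ up to order $k+1$ are obtained from finitely many normal coefficients of $F$ by linear differential operators in $z$ with subanalytic analytic coefficients. This notion does not depend on the coordinates. For a point, it just says that $L$ is onto the $k$-jets at the preimages.

\begin{proposition}\label{p:strata}
Let $Z$ be a stratum with $\dim Z\le d$, and let $k\ge0$. Apart from a subanalytic subset of smaller dimension, $Z$ is a finite union of $k$-solvable strata open in $Z$.
\end{proposition}

We prove this for the types $(m,0)$ in Section \ref{s:cross}, and for the types $(m,1)$ in Section \ref{s:stag}.

\section{Self-intersections}\label{s:cross}

At a return of type $(m,0)$, the map $\Phi$ is an immersion on each of the $m$ sheets. Write $E=E_a\oplus E_x$ for the tangent space of $Y$, and $\pi\colon E\to E$ for the projection onto $E_x$ along $E_a$. The tangent spaces of the $j$th time slice and of the $j$th sheet are
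\[
\Gamma_j=\{(v,J_jv):v\in E_a\},\qquad N_j=\Gamma_j\oplus\R(0,u_j).
\]
Let $H\subset\bigcap_jN_j$ be a subspace. We regard $\Sym(E/H)$ as the algebra of polynomial functions of $\zeta\in H^\perp\subset E^*$. A \emph{relation of degree $n$ over $H$} is a non-zero tuple $(w_j)$, with $w_j\in\Sym^n(N_j/H)\otimes\Gamma_j$, such that
\begin{align}
\langle\zeta,w_j(\zeta)\rangle&=0\quad\text{for each }j,\label{r1}\\
\sum_j\langle\zeta,\pi w_j(\zeta)\rangle&=0.\label{r2}
\end{align}
By \eqref{r1}, we may replace $\pi$ by $1-\pi$ in \eqref{r2}. So the notion is symmetric in $E_a$ and $E_x$.

\begin{lemma}\label{l:symbol}
A stratum $Z$ of type $(m,0)$ is $k$-solvable if at no point is there a relation of degree at most $k$ over its tangent space.
\end{lemma}

\begin{proof}
Suppose that the normal coefficients of $F$ of order less than $n$ vanish, where $n\le k$. Take $V$, and $p=p_j$ near $\psi_j(Z)$, homogeneous of degree $n+1$ in the normal variables. Then $L(V,p)$ also has no normal coefficients of order less than $n$. With $H$ the tangent space of $Z$, its part of order $n$ is given pointwise by the linear map
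\[
\Sym^{n+1}(E/H)^*\oplus\bigoplus_j\Sym^{n+1}(N_j/H)^*\longrightarrow\bigoplus_j\Sym^n(N_j/H)^*\otimes\Gamma_j^*
\]
whose $j$th component, evaluated on $v\in\Gamma_j$, is $(\partial_{\pi v}V)|_{N_j}+\partial_vp_j$. Let $\Sym(E/H)$ act by constant coefficient differential operators. The annihilator of the image is then described by \eqref{r1} and \eqref{r2}, so the map is onto. If $\mathsf M$ is its matrix, then $\mathsf M^T(\mathsf M\mathsf M^T)^{-1}$ is a subanalytic analytic right inverse. We use it to remove the part of $F$ of order $n$, for $n=0,\dots,k$ in turn.
\end{proof}

The points of $Z$ that carry a relation of degree at most $k$ form a subanalytic set. To prove Proposition \ref{p:strata} for these types, it suffices to show that this set is null in $Z$.

\subsection*{One sheet}
Translating $\zeta$ by $N_1^\perp$ in \eqref{r2} shows that $\pi w_1$ takes values in $N_1\cap E_x=\R(0,u_1)$. Thus $w_1$ is a polynomial multiple of $(J_1^{-1}u_1,u_1)$. Then \eqref{r1} and \eqref{r2} force both $(J_1^{-1}u_1,u_1)$ and $(0,u_1)$ to lie in $H$. These are the images under $\Phi$ of the vector fields $u$ and $\partial_t+u$.

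If this happened on an open subset of $Z$, then $\psi_1(Z)$ would be tangent there to $\partial_t$ and $u$, and hence to all their brackets $\partial_t^lu$. By Lemma \ref{l:generic}(a), this is impossible when $\dim Z\le d$. This settles type $(1,0)$.

\subsection*{Two sheets}
A matrix is \emph{derogatory} if it has a complex eigenspace of dimension at least two. Such matrices have codimension three, in $SL_d$ and also among traceless matrices. We use the following facts; the second is due to Taussky and Zassenhaus \cite{tz}.

\begin{lemma}\label{l:tz}
Let $S$ be a matrix, let $B$ be skew-symmetric, and put $Q=SB-BS^T$. Then $Q$ is symmetric, and $\lambda\cdot Q\lambda=0$ for each complex eigenvector $\lambda$ of $S^T$. If $S$ is not derogatory and $Q=0$, then $B=0$.
\end{lemma}

\begin{proof}
The first two claims are immediate. If $Q=0$, every $S^lB$ is skew-symmetric. For a cyclic vector $\lambda$ of $S^T$ we get $(S^T)^i\lambda\cdot B(S^T)^j\lambda=\lambda\cdot S^{i+j}B\lambda=0$ for all $i,j$. So $B=0$.
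\end{proof}

\begin{lemma}\label{l:two}
Let $m=2$ and $H_{12}=N_1\cap N_2$. Outside a set of codimension $\min(d,3)$, the space $H_{12}$ is a plane, and:
\begin{itemize}
\item[(a)] there is no relation of positive degree over $H_{12}$;
\item[(b)] there is no relation over a line $H\subset H_{12}$, unless $H\subset\Gamma_1\cap\Gamma_2$;
\item[(c)] there is no relation over $0$.
\end{itemize}
Outside a set of codimension one, there is no relation over $H_{12}$ of any degree.
\end{lemma}

\begin{proof}
Normalise $J_1=I$ and $J_2=S$. We discard three sets of parameters:
\begin{itemize}
\item those with $N_1+N_2\ne E$, that is, with a non-zero covector fixed by $S^T$ and annihilating $u_1$ and $u_2$ (codimension $3$);
\item those with $S$ derogatory (codimension $3$);
\item those with $u_1,u_2,Su_1$ all parallel (codimension $2d-2$).
\end{itemize}
Exchanging $E_a$ and $E_x$ replaces $(S,u_1,u_2)$ by $(S^{-1},-u_1,-S^{-1}u_2)$. So we may assume that $u_1$ and $u_2$ are independent.

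Each $\zeta\in H_{12}^\perp=N_1^\perp\oplus N_2^\perp$ is uniquely of the form
\[
\zeta=(-\xi_1,\xi_1)+(-S^T\xi_2,\xi_2),\qquad \xi_j\in u_j^\perp .
\]
Write $v_j=\pi w_j$. Then $v_1$ depends only on $\xi_2$, and $v_2$ only on $\xi_1$. A relation over $H_{12}$ satisfies
\begin{equation}\label{two}
(\xi_1+\xi_2)\cdot(v_1+v_2)=0,\qquad \xi_2\cdot(I-S)v_1=0,\qquad \xi_1\cdot(I-S^{-1})v_2=0 .
\end{equation}
Note that $\xi=\xi_1+\xi_2$ ranges over all of $\R^d$.

\emph{Degree $n\ge2$.} The four terms of the first equation have different bidegrees, so each vanishes. From $\xi_1\cdot v_1=0$ we see that $v_1$ is a polynomial multiple of $u_1$. From $\xi_2\cdot v_1=0$ we then get $v_1=0$. Likewise $v_2=0$.

\emph{Degree one.} Polarising the first equation shows that $v_1+v_2$ vanishes where $\xi$ does. So $v_1+v_2=B\xi$ with $B$ skew-symmetric. The second equation says that the quadratic form $Q=SB-BS^T$ vanishes on $u_2^\perp$. The third, after the substitution $\xi_1=S^T\xi'$, says that $Q$ vanishes on $(Su_1)^\perp$. By Lemma \ref{l:tz}, it is enough to show that $Q=0$.

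Suppose first that $u_2$ and $Su_1$ are independent. Then $Q(\xi)$ is a multiple of $(\xi\cdot u_2)(\xi\cdot Su_1)$. If $Q\ne0$, every eigenvector of $S^T$ annihilates $u_2$ or $Su_1$. Non-derogatory matrices with exactly $r$ distinct eigenvalues have codimension $d-r$, and we have imposed $r$ further conditions. The total codimension is $d$.

Suppose next that $u_2$ and $Su_1$ are parallel, which has codimension $d-1$. Then $Q(\xi)=(\xi\cdot u_2)(\xi\cdot v)$ for some $v$. After excluding one more condition, $S$ has distinct eigenvalues and no eigenvector of $S^T$ annihilates $u_2$. Then they all annihilate $v$, so $Q=0$. This proves (a).

\emph{Degree zero.} Here \eqref{two} gives $v_2=-v_1$ and $(I-S)v_1\in\R u_2\cap\R Su_1$. Outside a set of codimension one this forces $v_1=0$. This proves the last assertion of the lemma.

For (b) and (c), let $H'$ be a hyperplane in $H$, and let $z\in H\setminus H'$. As a function on $H'^\perp$, the vector $z$ has zero set $H^\perp$, and it belongs to every $\Sym(N_j/H')$. Dividing a relation over $H'$ by the largest possible power of $z$, we get a relation over $H'$ that restricts to a relation over $H$.

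By (a), a relation over a line $H\subset H_{12}$ therefore yields one of degree zero over $H$. For that relation, $w_j\in H\cap\Gamma_j$ and $\pi(w_1+w_2)\in H$. Say $w_1\ne0$, so that $H\subset\Gamma_1$. Since $\Gamma_1\cap E_x=0$, we get $\pi w_2=-\pi w_1\ne0$. Thus $H\subset\Gamma_2$ as well, proving (b). Finally, $\dim(\Gamma_1\cap\Gamma_2)\le1$ because $S$ is not derogatory. So some line carries no relation, and (c) follows by the same division.
\end{proof}

Let $Z$ have type $(2,0)$, and recall \eqref{avoid}. If $\dim Z=2$, the last assertion of Lemma \ref{l:two} applies. If $\dim Z=1$, part (b) applies. Indeed, on an arc tangent to $\Gamma_1\cap\Gamma_2$ both times $t_1,t_2$ would be constant, contrary to Lemma \ref{l:nocurve}. If $\dim Z=0$ and $d\ge3$, part (c) applies. The case $\dim Z=0$, $d=2$ is covered by the next lemma.

\subsection*{Several sheets in dimension two}

\begin{lemma}\label{l:dim2}
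Let $d=2$.
\begin{itemize}
\item[(a)] If $m=2$, there is no relation over $0$ outside a set of codimension three.
\item[(b)] If $m=3$, there is no relation over $0$ outside a set of codimension two.
\item[(c)] If $m=3$, then outside a set of codimension one, $N_1\cap N_2\cap N_3$ is a line over which there is no relation.
\item[(d)] If $m=4$, there is no relation over $0$ outside a set of codimension one.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_j,g_j'$ be a basis of $\Gamma_j$. If $H\cap\Gamma_j=0$, the solutions of \eqref{r1} are $w_j=P_j(g_j'\otimes g_j-g_j\otimes g_j')$ with $P_j\in\Sym^{n-1}(N_j/H)$. Equation \eqref{r2} becomes
\begin{equation}\label{qP}
\sum_jq_jP_j=0,\qquad q_j=g_j'\,\pi g_j-g_j\,\pi g_j'.
\end{equation}

(a) The quadrics $q_j$ have rank four, so they are irreducible. They are proportional only when $J_2=\pm J_1$, which has codimension three. Otherwise $q_1$ divides $P_2$. But every factor of a non-zero element of $\Sym(N_2)$ lies in $\Sym(N_2)$, and $q_1$ does not. So $P_2=P_1=0$.

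For the other parts we fix the degree $n$ and compactify the space of parameters. The planes $\Gamma_j$ are Lagrangian for the difference of the area forms of $E_a$ and $E_x$. Let $\cP$ be the variety of complex flags $\Gamma\subset N'\subset E\otimes\C$ with $\Gamma$ Lagrangian and $\dim N'=3$. It is smooth, projective and irreducible. The map $(J_j,u_j)\mapsto(\Gamma_j,N_j)$ is a submersion into its real points, and \eqref{qP} makes sense on all of $\cP^m$. In particular we may use the split planes $\Gamma=\langle\alpha,\beta\rangle$ with $\alpha\in E_a$ and $\beta\in E_x$, for which $q=\pm\alpha\beta$. Fix bases $\alpha_1,\alpha_2$ of $E_a$ and $\beta_1,\beta_2$ of $E_x$. The assertions in (c) and (d) are Zariski open conditions, so one example of each suffices.

(d) Put $(y_1,y_2,y_3,y_4)=(\alpha_1,\beta_1,\alpha_2,\beta_2)$, with indices modulo four. Take $\Gamma_j=\langle y_j,y_{j+1}\rangle$ and $N_j=\langle y_j,y_{j+1},y_{j+2}\rangle$. A monomial of $q_jP_j$ involves exactly the variables $y_j,y_{j+1}$, or exactly $y_j,y_{j+1},y_{j+2}$. So there is no cancellation in \eqref{qP}.

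(c) Identify $E_a$ and $E_x$ with the spaces of linear forms in three variables $y_1,y_2,y_3$ that vanish at $(1,1,1)$ and at $(1,2,3)$ respectively. Let $H$ be the kernel of the sum map $E\to\langle y_1,y_2,y_3\rangle$. For $\{j,k,l\}=\{1,2,3\}$, let $N_j$ be the preimage of $\langle y_k,y_l\rangle$. Let $\Gamma_j$ be the split plane spanned by $y_k-y_l\in E_a$ and $ly_k-ky_l\in E_x$. Then $\bigcap N_j=H$ and $H\cap\Gamma_j=0$. A mixed monomial $y_k^iy_l^{i'}$ can occur only in the $j$th term of \eqref{qP}, so $q_jP_j=cy_k^{n+1}+c'y_l^{n+1}$. This vanishes at $(y_k,y_l)=(1,1)$ and $(k,l)$, so it is zero.

(b) Let $\mathcal B\subset\cP^3$ be the closed subvariety on which \eqref{qP}, with $H=0$, has a non-zero solution. It is invariant under permutations of the factors. The variety $\cP$ has two fibrations by projective lines: one can vary $N'$ or vary $\Gamma$. We exhibit a complete fibre of each kind, in the first factor, that misses $\mathcal B$.

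For the first kind, let $N_1$ be arbitrary and take
\begin{gather*}
\Gamma_1=\langle\alpha_1,\beta_1\rangle,\qquad\Gamma_2=\langle\alpha_2,\beta_1\rangle,\qquad\Gamma_3=\langle\alpha_1,\beta_2\rangle,\\
N_2=\langle\alpha_2,\beta_1,\beta_2\rangle,\qquad N_3=\langle\alpha_1,\alpha_2,\beta_2\rangle.
\end{gather*}
Setting $\alpha_1=0$ in \eqref{qP} gives $P_2=0$. Setting $\beta_1=0$ then gives $P_3=0$, and so $P_1=0$.

For the second kind, take $N_1=\langle\alpha_1,\beta_1,\beta_2\rangle$. Its Lagrangian planes are $\Gamma_1=\langle\alpha_1,\beta\rangle$ with $\beta\in E_x\otimes\C$. Take also
\[
\Gamma_2=\langle\alpha_2,\beta_1\rangle,\qquad N_2=\langle\alpha_1,\alpha_2,\beta_1\rangle,\qquad\Gamma_3=\langle\alpha_2,\beta_2\rangle,
\]
and any $N_3$. Setting $\alpha_2=0$ gives $P_1=0$. Setting $\beta_2=0$ then gives $P_2=0$, and so $P_3=0$.

Suppose now that $\mathcal B$ contains an irreducible hypersurface $W$. Under each of the six fibrations of $\cP^3$, the image of $W$ is closed and misses a point. By dimension, $W$ is a union of fibres of each of them. But any two flags in $\cP$ are joined by a chain of fibres. Indeed, $N'$ is the symplectic orthogonal of a line in $\Gamma$, and every Lagrangian plane contains a line orthogonal to a given line. Hence $W=\cP^3$, which is absurd. So $\mathcal B$ has complex codimension at least two, and its real points have codimension two.
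\end{proof}

\subsection*{Three sheets in dimension three}

\begin{lemma}\label{l:dim3}
If $d=m=3$, there is no relation over $0$ outside a set of codimension one.
\end{lemma}

\begin{proof}
Again one example in each degree suffices. Take standard bases $\alpha_j$ of $E_a$ and $\beta_j$ of $E_x$, with indices modulo three. For $\varepsilon\ne0$, let $\Gamma_j$ be spanned by
\[
g_1=\beta_j+\varepsilon^2\alpha_{j-1},\qquad g_2=\beta_{j+1}+\varepsilon\alpha_{j+1},\qquad g_3=\alpha_j-\varepsilon^3\beta_{j-1}.
\]
This is the graph of a matrix of determinant one. Let $N_j=\Gamma_j\oplus\R\tau_j$, where $\tau_j=\alpha_{j-1}+\alpha_{j+1}$. The solutions $w_j=\sum_iW_i\otimes g_i$ of \eqref{r1} are
\[
W_1=-g_3P_j-\varepsilon^{-1}g_2R_j,\qquad W_2=-g_3P_j'+\varepsilon^{-1}g_1R_j,\qquad W_3=g_1P_j+g_2P_j'.
\]
Here $P_j,P_j',R_j$ are polynomials of degree $n-1$ in $g_1,g_2,g_3,\tau_j$, and $P_j'$ does not involve $g_1$. We have
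\[
\langle\zeta,(1-\pi)w_j\rangle=\varepsilon^2\alpha_{j-1}W_1+\varepsilon\alpha_{j+1}W_2+\alpha_jW_3 .
\]
So \eqref{r2} is a linear system for the coefficients of $P_j,P_j',R_j$ that depends polynomially on $\varepsilon$. It is enough to show that it has only the zero solution at $\varepsilon=0$. There it reads
\[
\sum_j\bigl(\alpha_jA_j+\alpha_{j+1}\beta_jR_j\bigr)=0,\qquad A_j=\beta_jP_j+\beta_{j+1}P_j',
\]
where $A_j$ and $R_j$ are polynomials in $\beta_j,\beta_{j+1},\alpha_j,\tau_j$. Since $\alpha_{j+1}$ is independent of these four variables, it suffices to show that each of the three summands vanishes.

Expand in monomials in $\beta$. A monomial that involves two different $\beta$'s occurs in only one summand. A pure power of $\beta_1$, say, gives an equation between homogeneous polynomials of the form
\[
\alpha_0A(\alpha_0,\tau_0)+\alpha_1A'(\alpha_1,\tau_1)+\alpha_2R(\alpha_1,\tau_1)=0 .
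\]
The derivation $\partial=\partial_{\alpha_0}-\partial_{\alpha_2}$ kills $\alpha_1$ and $\tau_1$. So the last two terms have degree at most one in the direction $\partial$, and hence $\partial A=0$. Thus $A=c(\alpha_0+\tau_0)^r$. Evaluating at $(\alpha_0,\alpha_1,\alpha_2)=(1,0,0)$ gives $c=0$, as required.
\end{proof}

In view of \eqref{avoid} and the table of types, Proposition \ref{p:strata} is now proved for all types $(m,0)$.

\section{Stagnation points}\label{s:stag}

Near a zero of $u$, we shift time and relabel the particles so that
\begin{equation}\label{cusp}
X(t,a)=a+tKa+t^2e+t^3f+O(|t||a|^2+t^2|a|+t^4).
\end{equation}
The triple $(K,e,f)$, with $K$ traceless, is a submersive function of the jet. The conditions
\begin{equation}\label{nondeg}
e\ne0,\qquad K\R^d+\R e=\R^d
\end{equation}
fail in codimension two, so they hold at every zero of $u$ in $N$. We call the zero \emph{regular} if, in addition:
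\begin{itemize}
\item $K$ is not derogatory;
\item some complex eigenvector of $K^T$ does not annihilate $e$;
\item none of $f$, $Ke$, $f-Ke$ is parallel to $e$.
\end{itemize}
These conditions fail in codimension $3$, $2$ and $d-1$ respectively. (If $e\ne0$, failure of the second requires a repeated eigenvalue and a condition on $e$.) So for $d\ge3$ every zero is regular. For all $d\ge2$, almost every point of a curve of zeros is regular and has $\det K\ne0$.

\subsection*{A normal form}
Make a linear change of coordinates so that $e$ is the first basis vector $e_1$. In this subsection and the next, the indices $i,j$ run from $2$ to $d$. Put $c=(f_i)$ and $\kappa=(K_{i1})$. The third condition of regularity says that $c$, $\kappa$ and $c-\kappa$ are non-zero. For a matrix $G$, write $G_l=\sum_kG_{lk}\,\dd x_k$ for the covector given by its $l$th row.

By the Morse lemma with parameters, $X_1=m_1(a)+s^2$ for an analytic function $s(t,a)$ with $s(t,0)=t+O(t^2)$. Separating even and odd parts, we write
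\[
X_i=m_i(a,s^2)+s\,\sigma_i(a,s^2).
\]
Define functions on $Y$ by
\[
r=x_1-m_1(a),\qquad y_i=x_i-m_i(a,r),\qquad\sigma_i=\sigma_i(a,r).
\]
At $a=0$ we have $m_i=O(r^2)$ and $\sigma_i=c_ir+O(r^2)$. Hence, at the origin,
\begin{equation}\label{dx}
\dd_xy_i=\dd x_i,\qquad\dd_x\sigma_i=c_i\,\dd x_1 .
\end{equation}
We claim that, along $a=0$,
\begin{equation}\label{dsigma}
\dd(\sigma_i\circ\Phi)=K_i+s\bigl(c_iK_1-(K^2)_i\bigr)+O(s^2).
\end{equation}
To see this, let $t'(t,a)$ be the time obtained by reversing the sign of $s$, so that $t'(t,0)=-t+O(t^2)$. Put
\[
\Theta=\frac{X(t,a)-X(t',a)}{t-t'}.
\]
Then $\Theta_1=0$ and $\sigma_i\circ\Phi=\frac{t-t'}{2s}\Theta_i$. Along $a=0$, the first factor is $1+O(t^2)$ and $\Theta_i=O(t^2)$. By \eqref{cusp}, along $a=0$ we also have
\[
\dd\Theta=K\,\dd a+(e_1-tf)\,\dd t'+O(t^2),\qquad\dd a=(I-tK)\,\dd x+O(t^2).
\]
The first component gives $\dd t'=-K_1+O(t)$, and the others then give \eqref{dsigma}.

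By \eqref{nondeg}, the rows $K_i$ are independent. So for a suitable linear function $z$ of $a$, the functions $(r,z,\sigma,y)$ are coordinates on $Y$, and $(s,z,\sigma)$ are coordinates on spacetime. In these coordinates
\[
\Phi(s,z,\sigma)=(s^2,z,\sigma,s\sigma).
\]
The zeros of $u$ form the curve $s=\sigma=0$. Finitely many such charts cover all the zeros in $N$.

\subsection*{Regular zeros}
Let $I=(\sigma)$ and $I_Y=(\sigma,y)$. These are the ideals of analytic functions that vanish on the double points of this germ of $\Phi$, and on their image. In particular they do not depend on the choice of normal form. Let $\Omega^1$ be the module of time-dependent one-forms. For $n\ge1$, the operator $L$ induces a map
\begin{equation}\label{graded}
I_Y^{n+1}/I_Y^{n+2}\ \oplus\ I^{n+1}/I^{n+2}\longrightarrow I^n\Omega^1/I^{n+1}\Omega^1 .
\end{equation}
These are free modules of finite rank over the functions of $(r,z)$, where $r=s^2$. The map is linear over this ring, since a derivative that falls on a coefficient contributes only to $I^{n+1}\Omega^1$. It is thus a matrix with analytic entries.

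\begin{lemma}\label{l:cusp}
At a regular zero, the matrix \eqref{graded} is surjective for every $n\ge1$.
\end{lemma}

\begin{proof}
We evaluate at $r=z=0$, so that $s^2=0$. Let $G$ and $P$ denote homogeneous polynomials in $\sigma$ of the appropriate degrees. In \eqref{graded} take in turn $V=G$, $V=y_iG$, $V=y_iy_jG$, $p=sP$ and $p=P$. By \eqref{dx} and \eqref{dsigma}, the image contains
\begin{align}
&(\partial_cG)\,\dd x_1,\label{i1}\\
&G\,\dd x_i+s\sigma_i(\partial_cG)\,\dd x_1,\label{i2}\\
&sG(\sigma_j\,\dd x_i+\sigma_i\,\dd x_j),\label{i3}\\
&s\textstyle\sum_i(\partial_iP)K_i,\label{i4}\\
&\textstyle\sum_i(\partial_iP)\bigl(K_i+s(c_iK_1-(K^2)_i)\bigr).\label{i5}
\end{align}

Let $n\ge2$. Modulo \eqref{i3}, the expression $sG\sigma_l\sigma_j\,\dd x_i$ is symmetric in $l,j$ and antisymmetric in $j,i$, so it vanishes. Thus the image contains all multiples of $s\,\dd x_i$. Modulo these, \eqref{i4} is $s(\partial_\kappa P)\,\dd x_1$. As $\kappa\ne0$, we obtain all multiples of $s\,\dd x_1$. As $c\ne0$, the remaining terms come from \eqref{i1} and \eqref{i2}.

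Let $n=1$, and let $\ell$ be a linear functional that annihilates the image. By \eqref{i3} there is a skew-symmetric $d\times d$ matrix $B$ with $\ell(s\sigma_j\,\dd x_k)=B_{kj}$ for $1\le k\le d$. By \eqref{i1} and \eqref{i2}, $\ell(\sigma_j\,\dd x_k)=c_jB_{k1}$. Put $Q=KB-BK^T$, and take $P=\sigma_i\sigma_j$. Then \eqref{i4} gives $Q_{ij}=0$, and \eqref{i5} gives
\[
c_iQ_{1j}+c_jQ_{1i}=\bigl(K^2B-B(K^T)^2\bigr)_{ij}=(KQ+QK^T)_{ij}=\kappa_iQ_{1j}+\kappa_jQ_{1i}.
\]
Since $c\ne\kappa$, it follows that $Q_{1j}=0$ for all $j\ge2$. So $Q$ is a multiple of $e\otimes e$. By regularity and Lemma \ref{l:tz}, we get $Q=0$ and then $B=0$. Thus $\ell=0$.
\end{proof}

We can now treat a stratum of type $(1,1)$ that consists of a regular zero, or of a curve of regular zeros with $\det K\ne0$. In the first case, $(t,z,\sigma)$ are coordinates, and we put $\eta=z$. In the second case, $t$ is a coordinate on the curve of zeros because $K$ is invertible. So $(t,s,\sigma)$ are coordinates, and we put $\eta=s$. In both cases write $F=F_0\,\dd\eta+\sum_iF_i\,\dd\sigma_i$, and set
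\[
p=\int_0^\eta F_0(t,\eta',0)\,d\eta'+\sum_i\sigma_iF_i(t,\eta,0).
\]
Then $F-\dd p$ vanishes on $\sigma=0$. The variable $\eta$ is normal to the stratum, so the normal coefficients of $p$ are constant multiples of normal coefficients of $F$.

Now work with formal power series in the normal variables. Apply the right inverses $\mathsf M^T(\mathsf M\mathsf M^T)^{-1}$ of the matrices \eqref{graded}, for $n=1,\dots,k$ in turn. This brings the remainder into $I^{k+1}\Omega^1$. Each step acts on normal coefficients by differential operators with subanalytic analytic coefficients, and only finitely many coefficients affect the $k$-jet. So the stratum is $k$-solvable.

\subsection*{The remaining points in dimension two}
For $d=2$ we must still treat points of type $(1,1)$ that are not regular, and points of type $(2,1)$. On any sheet,
\[
\dd L(V,p)=(L'V)\,\dd a_1\wedge\dd a_2,\qquad L'V=\sum_{l=1}^2\bigl(V_{a_1x_l}\,\partial_{a_2}X_l-V_{a_2x_l}\,\partial_{a_1}X_l\bigr).
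\]
By the Poincar\'e lemma, a point is $k$-solvable if $L'$ is onto the $k$-jets at all its preimages simultaneously.

At a zero of $u$ we have $e\ne0$ and $K\ne0$, by \eqref{nondeg}. As $K$ is traceless, we can choose a second basis vector that is neither parallel to $e$ nor an eigenvector of $K$. So we may assume $e=e_1$ and $K_{12}\ne0$. We claim that, whenever \eqref{cusp} holds with $e=e_1$ and $K_{12}\neq0$,
\begin{equation}\label{onto}
L'\colon a_1\R[[a,x]]\longrightarrow\R[[t,a]]\quad\text{is onto.}
\end{equation}
For $V=a_1^{l+1}a_2^ih(x)$ we have
\[
L'V=(l+1)a_1^la_2^i\,\dd h\bigl(\partial_{a_2}X(t,0)\bigr)+\cdots,
\]
where $\dd h$ is evaluated at $X(t,0)$. The omitted terms have higher degree in $a$, or the same degree in $a$ and higher degree in $a_1$. Moreover
\[
X(t,0)=(t^2,0)+O(t^3),\qquad\partial_{a_2}X(t,0)=(K_{12}t+O(t^2),\,1+O(t)).
\]
For $h=x_1^nx_2$ and $h=x_1^{n+1}$, the series $\dd h(\partial_{a_2}X(t,0))$ therefore has order exactly $2n$ and $2n+1$ respectively. This proves \eqref{onto}, and settles type $(1,1)$.

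For type $(2,1)$, failure of surjectivity on $k$-jets is an analytic condition on a connected manifold of jets, and $\delta=0$. So we need only one example for each $k$. On the first sheet take $X=(a_1+ta_2+t^2,a_2)$, to which \eqref{onto} applies. On the second take $X=(a_1/\varepsilon,\varepsilon a_2+t)$, with time shifted. In the coordinates $(a_2,x_1,x_2)$ of the second sheet,
\[
\varepsilon L'V=(\varepsilon^2V_{a_1x_2}-V_{a_2x_1})\big|_{a_1=\varepsilon x_1}.
\]
At $\varepsilon=0$ this operator is onto, and it annihilates $a_1\R[[a,x]]$. By \eqref{onto}, the two operators are jointly onto at $\varepsilon=0$. They are therefore jointly onto the $k$-jets for small $\varepsilon\ne0$. This completes the proof of Proposition \ref{p:strata}.

\section{Solving the linear equation}\label{s:solve}

We now prove Theorem \ref{linear}. We first solve to high order on sets of positive codimension, and then solve exactly on what remains.

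\begin{lemma}\label{l:ext}
Let $Z$ be a stratum, or one of its preimages $\psi_j(Z)$, with coordinates $(z,y)$, $z\in U$. Let $Z^*$ be a compact subanalytic set that is disjoint from $Z$ and contains its frontier. For every $k$ there is $k'$ with the following property. Let $V_\gamma$, $|\gamma|\le k$, be $C^k$ functions on $U$ whose derivatives of order at most $k$ are $O(\dist(z,\partial U)^{k'})$. Then there is a $C^k$ function on the ambient manifold that equals $\sum_\gamma V_\gamma(z)y^\gamma$ near $Z$ and is $k$-flat on $Z^*$.
\end{lemma}

\begin{proof}
If $Z$ is a point, use a fixed cutoff. Otherwise let $\tilde\varrho$ be a regularised distance to $\partial U$ \cite[Chapter VI]{stein}. It is smooth and comparable to the distance, and its derivatives are bounded by negative powers of it. By the \L ojasiewicz inequality, the tube $|y|\le c\tilde\varrho(z)^q$ lies in the chart and misses $Z^*$, for suitable $c>0$ and $q$. Multiply $\sum V_\gamma y^\gamma$ by a cutoff $\chi(y/c\tilde\varrho^{\,q})$ supported in the tube. The derivatives of order at most $k$ of the cutoff, and of the coordinate change, cost a fixed power of $\tilde\varrho$. So for large $k'$, the product and these derivatives tend to zero at the frontier of $Z$. The extension by zero has the required properties.
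\end{proof}

\begin{proposition}\label{p:flat}
Let $Z\subset\Phi(N)$ be a compact subanalytic set of dimension at most $d$. For every smooth $F$ and every $k$, there are $V,p\in C^{k+1}$ such that $F-L(V,p)$ is $k$-flat on $\Phi^{-1}(Z)$.
\end{proposition}

\begin{proof}
We use induction on $\dim Z$, the empty set being trivial. By Proposition \ref{p:strata}, $Z$ is the disjoint union of a compact subanalytic set $Z'$ of smaller dimension and finitely many $k$-solvable strata $Z_i$ that are open in $Z$. Fix the differential operators that solve the problem on the $Z_i$. Then take $k''$ very large. By the induction hypothesis we may replace $F$ by a $C^{k''}$ form that is $k''$-flat on $\Phi^{-1}(Z')$.

As $z\in Z_i$ approaches the frontier, $\psi_j(z)$ approaches $\Phi^{-1}(Z')$. By the \L ojasiewicz inequality and Taylor's theorem, any fixed number of derivatives of $F$ at $\psi_j(z)$ are bounded by a power of the distance from $z$ to the frontier. This power tends to infinity with $k''$. The coefficients of our operators, and their derivatives, grow at most like a fixed negative power. Also, the distances to the frontier in $Z_i$ and in $\psi_j(Z_i)$ are each bounded by a positive power of the other.

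So, for large $k''$, Lemma \ref{l:ext} applies to the resulting normal coefficients of $V$ and $p$. It gives $C^{k+1}$ functions that solve the problem on $\Phi^{-1}(Z_i)$ and are $(k+1)$-flat on $Z\setminus Z_i$ and on $\Phi^{-1}(Z\setminus Z_i)$ respectively. We sum over $i$.
\end{proof}

Let $\Sigma\subset N$ consist of the zeros of $u$ and the points that share their image under $\Phi$ with another point of $N$. This set is compact and subanalytic, and has dimension at most two. Put
\[
\Omega=((0,T)\times M)\setminus\Sigma,
\]
and let $\Omega_1,\dots,\Omega_b$ be its components. Choose finitely many disjoint open cells $C\subset\Omega$, each relatively compact in a chart and with $\Phi(C)$ a stratum, so that $\Xi=N\setminus\bigcup C$ has dimension $d$. Since $\Xi\supset\Sigma$, we have $\Xi=\Phi^{-1}(\Phi(\Xi))$.

Write $\Dv$ for the spacetime divergence with respect to $dt\wedge\mu$. Evaluating the one-form $L(V,p)$ on $u$ gives
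\begin{equation}\label{flux}
L(V,p)(u)=D_t(V\circ\Phi)+u(p)=\Dv\bigl((V\circ\Phi)(\partial_t+u)+pu\bigr).
\end{equation}

\begin{lemma}\label{l:cells}
For every $k\ge1$ there is $k'$ with the following property. If $F$ is $C^{k'}$ and $k'$-flat on $\Xi$, and $\int_{\Omega_i}F(u)=0$ for all $i$, then $F=L(V,p)$ on $N$ for some $V,p\in C^k$.
\end{lemma}

\begin{proof}
Choose $f_C\in C_c^\infty(C)$ with $\int f_C=\int_CF(u)$. Put
\[
F_0=\Bigl(\sum_Cf_C\Bigr)\frac{u^\flat}{|u|^2},\qquad F_C=1_C\,(F-F_0).
\]
Then $F=F_0+\sum_CF_C$ on $N$. We treat these pieces separately.

First we write each $F_\bullet(u)$ as a divergence $\Dv w$. The function $F_0(u)$ has compact support in $\Omega$ and has integral zero on each component. So we can take $w$ smooth and compactly supported in $\Omega$.

For $F_C$, transfer the form $F_C(u)\,dt\wedge\mu$ to the unit cube by a subanalytic analytic diffeomorphism. By the \L ojasiewicz inequality, its coefficient $f$, extended by zero, is as many times differentiable as we wish once $k'$ is large. It has integral zero. Let $\chi\in C_c^\infty(0,1)$ have integral one, and put
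\[
f_0=f,\qquad f_l=\chi(z_1)\cdots\chi(z_l)\int f\,dz_1\cdots dz_l,\qquad w_l=\int_0^{z_l}(f_{l-1}-f_l)\,dz_l
\]
for $1\le l\le d+1$. Then $\sum_l\partial_lw_l=f$. Each $w_l$ is as smooth as $f$ and is supported in the closed cube, so it is flat on the boundary to that order. Transferring back, we obtain $w$ supported in $\overline C$, with as many derivatives as we wish.

Next, Lemma \ref{l:generic}(a) lets us write $w=w^*\partial_t+\sum_lw^l\,\partial_t^lu$, where $w^*$ and $w^l$ depend linearly on $w$ with smooth coefficients. By the product rule,
\[
\sum_lw^l\,\partial_t^lu=p'u+\partial_tw',\qquad p'=\sum_l(-\partial_t)^lw^l,
\]
where $w'$ is a spatial vector field given by a linear differential expression in $w$. Put $q=w^*+\dv w'$ and $p=p'-q$. Then
\[
F_\bullet(u)=\partial_tq+u(p')=D_tq+u(p),
\]
and $q,p$ are supported in the support of $w$.

It remains to find $V$ with $V\circ\Phi=q$ and $(\dd_xV)\circ\Phi=F_\bullet-\dd p$. Along $\Phi(\Omega)$, these conditions prescribe the differential of $V$ on $N_1$ and on $E_x$. The two spaces span $E$ and meet in $\R(0,u)$. On that line the prescriptions agree, by the last displayed identity. So they determine a $1$-jet of $V$ along $\Phi(\Omega)$.

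For $F_0$, this jet is smooth and compactly supported. We realise it by a function supported in a tubular neighbourhood that misses $\Phi(N\setminus\Omega)$. For $F_C$, the normal coefficients of the jet vanish to high order at the frontier of $\Phi(C)$. We realise it by Lemma \ref{l:ext}, with $Z^*=\Phi(N\setminus C)$.
\end{proof}

\begin{lemma}\label{l:flux}
Fix $k'$. As $(V,p)$ ranges over the smooth pairs for which $L(V,p)$ is $k'$-flat on $\Xi$, the integrals $\int_{\Omega_i}L(V,p)(u)$, $1\le i\le b$, take arbitrary values.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a locally constant function on $\Omega$ with $\int\Lambda\,L(V,p)(u)=0$ for all such pairs. We must show that $\Lambda=0$.

Apart from a set of smaller dimension, $\Phi(\Xi)$ is a finite union of $d$-dimensional strata $Z$ that are open in it. By Section \ref{s:cross}, we may assume that they carry no relation of degree at most $k'$. Take any smooth pair $(V_0,p_0)$ supported near a point of such a stratum and near its preimages. The proof of Lemma \ref{l:symbol}, with fixed cutoffs, corrects it by terms vanishing on $Z$ and $\Phi^{-1}(Z)$. The corrected pair is smooth and supported in the same neighbourhoods, and $L(V,p)$ is $k'$-flat on $\Xi$. By \eqref{flux}, the integral of $\Lambda\,L(V,p)(u)$ is a flux through $\Phi^{-1}(Z)$, which depends only on $(V_0,p_0)$.

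We first show that $\Lambda$ is constant. If $d\ge3$, then $\Sigma$ has codimension at least two, so $\Omega$ is connected. Let $d=2$. Apart from a set of dimension at most one, $\Sigma$ is the union of the preimages of the strata $Z$ of type $(2,0)$. The field $u$ is tangent to $\psi_1(Z)$ only where $u_1-J_2J_1^{-1}u_1\in\R u_2$, which is a condition of codimension one. The same holds for $\psi_2(Z)$. So we may assume that $u$ is transverse to both preimages. In particular neither has an open piece in a time slice, and we may assume that both lie in $0<t<T$.

Take $V_0=0$, and let $p_0$ be a bump function near a point of $\psi_1(Z)$. Up to sign, the flux is the jump of $\Lambda$ across $\psi_1(Z)$, multiplied by
\[
\int_{\psi_1(Z)}p_0\,\iota_u(dt\wedge\mu)\ne0 .
\]
So there is no jump. The same argument applies to $\psi_2(Z)$. Since a closed subanalytic set of codimension two does not disconnect $(0,T)\times M$, the function $\Lambda$ is constant.

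In all cases $\Sigma\cap\{t=0\}$ has dimension less than $d$. So one of our strata has type $(1,0)$ and preimage contained in $\{t=0\}$. There we take $p_0=0$ and let $V_0$ be a bump function. The flux is $-\Lambda\int_{t=0}(V_0\circ\Phi)\,\mu$, and hence $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The flows of Lemma \ref{l:generic} are dense. Fix one of them, together with $F$ and $k$, and take $k'\ge k$ as in Lemma \ref{l:cells}. Proposition \ref{p:flat}, applied to $\Phi(\Xi)$, reduces us to a $C^{k'}$ form $F$ that is $k'$-flat on $\Xi$. By Lemma \ref{l:flux}, we may also assume that $\int_{\Omega_i}F(u)=0$ for all $i$. Lemma \ref{l:cells} then gives the solution.
\end{proof}

This completes the proof of Theorem \ref{main}(ii).

\section{Rigidity of paths}

Finally we prove Theorem \ref{main}(iii). In this section we normalise $X(0,a)=a$.

Let $u\in\cE$, and suppose that $X(t_1,a)=X(t_2,a)=x$. Put
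\[
S=\partial_aX(t_2,a)\,\partial_aX(t_1,a)^{-1}.
\]
By \eqref{bous}, we have $\dd\acc(u)=-\sum_s\dd\rho_s\wedge\dd h_s$ and $\dd\rho_s(t_1,x)=\dd\rho_s(t_2,x)\circ S$. So if $S$ acts as a scalar $\lambda$ on a plane $\Pi\subset T_xM$, then
\begin{equation}\label{obstruction}
\dd\acc(u)(t_1,x)\big|_\Pi=\lambda\,\dd\acc(u)(t_2,x)\big|_\Pi .
\end{equation}
We construct a path along which a violation of \eqref{obstruction} cannot be perturbed away.

Choose a diagonal matrix $S_0\in SL_d(\R)$ with one double eigenvalue, with all other eigenvalues simple, and with no eigenvalue equal to $1$. (For $d=2$, take $S_0=-I$.) Each $S$ near $S_0$ has an invariant plane $\Pi(S)$ that depends smoothly on $S$ and is the double eigenspace when $S=S_0$. Let $\chi(S)\in\R^3$ be the traceless part of $S|_{\Pi(S)}$, in a smoothly varying basis. Then $\chi$ is a submersion at $S_0$.

Fix $0<t_1^0<t_2^0<T$. Choose a smooth family $J^\tau(t)\in SL_d(\R)$, for $\tau\in[-1,1]$ and $t\in[0,T]$, with $J^\tau(0)=I$. We require that $J^0(t_2^0)J^0(t_1^0)^{-1}=S_0$, and that
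\[
(\tau,t_1,t_2)\longmapsto\chi\bigl(J^\tau(t_2)J^\tau(t_1)^{-1}\bigr)
\]
has invertible derivative at $(0,t_1^0,t_2^0)$. This only prescribes values and first derivatives of $J$.

Work in a chart in which $\mu$ is standard. By cutting off a potential, we obtain a smooth path $u^\tau\in\cF$ that equals $\dot J^\tau(J^\tau)^{-1}x$ near $x=0$. For small $a$, its trajectories are $X^\tau(t,a)=J^\tau(t)a$. The map
\[
\Psi(\tau,t_1,t_2,a)=\bigl(X^\tau(t_2,a)-X^\tau(t_1,a),\ \chi(S)\bigr)\in\R^{d+3}
\]
has a zero at $(0,t_1^0,t_2^0,0)$. This zero is non-degenerate, because $S_0-I$ is invertible.

The two-form $\dd\acc(u^0)(t,0)$ is the antisymmetrisation of $g(0)\ddot J^0(J^0)^{-1}$. We are free to change $\ddot J^0(t_2^0)J^0(t_2^0)^{-1}$ by any traceless matrix, in particular by $g(0)^{-1}B$ with $B$ skew-symmetric. So we can arrange that \eqref{obstruction} fails at the zero of $\Psi$.

For general $(\tau,t_1,t_2,a)$ near this zero, compare the two sides of \eqref{obstruction} with
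\[
x=X^\tau(t_1,a),\qquad\Pi=\Pi(S),\qquad\lambda=\tfrac12\tr S|_\Pi .
\]
On a small closed ball around the zero they remain unequal, and $\Psi$ has degree $\pm1$ there. Both properties persist for every continuous path that is uniformly close enough to $u^\tau$ in $C^2([0,T]\times M)$. For such a path, $\Psi$ has a zero in the ball, and \eqref{obstruction} fails at that zero. So the path contains a flow that is not extendible. This proves Theorem \ref{main}(iii).

\end{document}
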